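\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{EXACT SYMMETRIES OF THE MEMBERS\\ OF THE ELSER--SLOANE LI-CLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torus parametrization of the Elser--Sloane quasicrystal does not
separate singular patterns. We determine the symmetries of the patterns
themselves. Although the LI-class has a point group of order 14400, no
member has more than 10 symmetries. The inflation has cycles of every length
except 1, 3, 5 and 7. Its $\zeta$-function is obtained as a finite product,
and in closed form on the members of maximal symmetry.
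\end{abstract}

\section{Introduction}

The translates of a crystal form a torus, and the symmetry of each translate
can be read from its position on that torus. The torus
parametrization~\cite{BHP} carries this over to the local isomorphism class
(LI-class) of a cut-and-project pattern, with one restriction. A singular
parameter belongs to several patterns, and a symmetry of the parameter may
permute them without fixing any. The singular parameters have measure zero,
but they tend to include the most symmetric ones.

For the four-dimensional quasicrystal of Elser and Sloane~\cite{ES}, Baake and
G\"ahler~\cite{BG} analysed the action of the point group $H_4$ and of the
inflation $I$, with multiplier $\tau=(1+\sqrt5)/2$, on the torus $\TT^8$. They
found 256 inversion symmetric parameters, special points with stabilizers of
orders 36 to 14400, and the $\zeta$-function of $I$. As they point out, such
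counts treat all singular patterns with a common parameter as one object.

The purpose of this paper is to remove that restriction. We prove the following
for the LI-class $X$ itself.
\begin{itemize}
\item[(A)] \emph{The group of isometries of a member of $X$ is trivial, is
generated by one reflection, or is the dihedral group $H_2$ of order 10. All
three cases occur.}
\item[(B)] \emph{The number of members fixed by $I^n$, with or without a
prescribed point symmetry, is given by the finite formula (\ref{count}).
Without a symmetry constraint, the $\zeta$-function has the form (\ref{zeta}),
which gives all its zeros and poles in $|x|<1/\tau$. For the members with
symmetry $H_2$, it is the function (\ref{zeta5}).}
\item[(C)] \emph{The inflation has a cycle of length $n$ on $X$ if and only if
$n\notin\{1,3,5,7\}$.}
\end{itemize}
In particular, no member has the symmetry of its parameter at any of the
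special points. On the torus, there are $1$, $85$, $2928$ and $101040$ cycles
of the four lengths excluded in (C)~\cite{BG}. Statements (A) and (C) and the
function (\ref{zeta5}) are fully explicit. In (B), the last two of the five
coefficients of the unconstrained count, and the coefficients for a single
mirror, are given as finite sums that we do not evaluate.

Several of the tools are known. The description of singular patterns by cones
goes back to Le~\cite{Le} and to Forrest, Hunton and Kellendonk~\cite{FHK}.
Anderson and Putnam~\cite{AP} showed that $\zeta$-functions of substitution
tiling spaces are rational, and computed examples in low dimensions. Counting
points of an arrangement modulo ideals is the method of Kamiya, Takemura and
Terao~\cite{KTT}. Kuroda and Tsujie~\cite{KT} extended it to Dedekind domains
and applied it to the 60 mirrors of $H_4$. The Elser--Sloane window leads to a
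different arrangement, with 600 hyperplanes. Our results rest on the observation
that its normals are exactly the icosians of norm 3.

\section{Setup and absence of inversion symmetry}

Let $K=\QQ(\tau)$ and $\OO=\ZZ[\tau]$. A prime denotes the conjugation
$\sqrt5\mapsto-\sqrt5$, applied entrywise. We identify $\RR^4$ with the
quaternions and write $N(x)=x\bar x$ and $B(x,y)=2\,x\cdot y$. The following
facts on the icosian ring $\II$ are standard~\cite{CS,MP,V}.
\begin{itemize}
\item[(i)] Its elements of norm 1 form the binary icosahedral group $\Phi$. They
arise from $(1,0,0,0)$, $\frac12(1,1,1,1)$ and $\frac12(0,1,\tau',\tau)$ by even
permutations and sign changes. They span $\II$, and they are the roots of $H_4$
and the vertices of a 600-cell. The group $H_4$ consists of the maps
$x\mapsto ax\bar b$ and $x\mapsto a\bar x\bar b$ with $a,b\in\Phi$.
\item[(ii)] The form $B$ is unimodular on the $\OO$-module $\II$. For each prime
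$\pi$ of $\OO$, $\II/\pi\II$ is the ring of $2\times2$ matrices over $\OO/\pi$,
and $N$ becomes the determinant. For $\pi=2$ and $\pi=\sqrt5$, $\Phi$ maps onto
$\mathrm{SL}_2(\OO/\pi)$.
\item[(iii)] The lattice $L=\{(x,x'):x\in\II\}$ is $E_8$ for the scalar product
$\bigl(\tau B(p,\tilde p)+\tau^{-1}B(q,\tilde q)\bigr)/\sqrt5$ of $(p,q)$ and
$(\tilde p,\tilde q)$. Its roots come from $x\in\Phi\cup\tau^{-1}\Phi$.
\end{itemize}
Here $p$ lies in physical and $q$ in internal space, and $\TT^8=\RR^8/L$.
Throughout, $\zeta\in\Phi$ is an element of order 5 with
$\zeta+\bar\zeta=\tau^{-1}$.

The window $\Omega$ is the internal projection of the Voronoi cell of
$L$~\cite{ES}. Let us first show that
\begin{equation}\label{window}
\Omega=\{q: B(v',q)\le\tau^3\ \text{for all } v\in S\},\qquad
S=\{v\in\II:N(v)=3\}.
\end{equation}
Let $\alpha_1',\alpha_2',\alpha_3'$ be a triangle of the 600-cell $\Phi'$, and let
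$\alpha_4',\alpha_5'$ complete it to its two tetrahedra. Then
$v'=\alpha_4'+\alpha_5'=\tau^{-1}(\alpha_1'+\alpha_2'+\alpha_3')$ has norm 3, and
its orbit has 1200 elements, one per triangle. This orbit is all of $S$. Indeed,
each $w\in S$ has rank one modulo 3. Its image, one of ten lines in $\FF_9^2$,
determines the ideal $w\II\supset3\II$, and hence determines $w$ up to a right
factor from $\Phi$. So $|S|\le1200$.

On the Voronoi cell, the roots $-\tau^{-1}\alpha_i$ give
$B(q,\alpha_i')-B(p,\alpha_i)\le\sqrt5$. Add these inequalities with weights
$\tau,\tau,\tau,1,1$. The terms in $p$ cancel, and $B(v',q)\le\tau^3$ remains.

Conversely, $y=\tau^{-2}\alpha_1$ and $z=\alpha_1+\dots+\alpha_4$ have squared
lengths 4 and 8 in $E_8$, and $z\notin2\II$ because $N(z)=2\tau^{-4}$. By
Cauchy--Schwarz and integrality, their scalar products with roots are at most 2
and 3. So $y/2$ and $z/3$ lie in the Voronoi cell. Their internal images both
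satisfy $B(v',q)=\tau^3$. The fundamental cone of $H_4$ is spanned by
$\alpha_1'$, $\alpha_1'+\alpha_2'$, $v'$ and $z'$. Its four edges meet this
hyperplane in $z'/3$ and in averages of the points $\tau^2\alpha_i'/2$, $i\le3$.
Thus $\Omega$ contains the whole simplex that the hyperplane cuts from the cone.
This proves (\ref{window}), and shows that each $v\in S$ gives a facet.

Now let $t=(p,q)\in\TT^8$. Each $v\in S$ is primitive, so $B(v',\II')=\OO$. Also,
the conjugates of the icosians orthogonal to $v$ are dense in $v'^\perp$. Since
$\tau^3\in\OO$, the set $\II'+q$ meets the facet of $v$ precisely when $v$ lies in
\begin{equation}
S(t)=\{v\in S: B(v',q)\in\OO\},
\end{equation}
and it is then dense in that facet. So $t$ is regular if and only if $S(t)$ is
empty. Let $C$ be an open chamber of the hyperplanes $v'^\perp$, $v\in S(t)$, with
$C=\RR^4$ for regular $t$. For any $u\in C$, put
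\begin{equation}
\Lambda(t,C)=\{x+p:\ x\in\II,\ x'+q+\eta u\in\Omega\ \text{for all small }\eta>0\}.
\end{equation}

\emph{The map $(t,C)\mapsto\Lambda(t,C)$ is a bijection onto $X$.} To see this,
recall that $X$ is the closure of the regular patterns in the local
topology~\cite{FHK}. If regular parameters $t_k$ tend to $t$, then, along a
subsequence, all $q_k-q$ lie in one chamber $C$, and the patterns tend to
$\Lambda(t,C)$. Every chamber arises in this way, because regular parameters are
dense. Conversely, a pattern determines $p$ modulo $\II$. Once $p$ is chosen, the
closure of the accepted $x'$ is $\Omega-q$, which determines $q$. Finally, for
$v\in S(t)$, the points in the relative interior of the facet of $v$ are accepted
exactly when $B(v',u)<0$. This determines $C$.

An element $g\in H_4$ acts by $(t,C)\mapsto(gt,g'C)$. The simplest case is the
inversion. Its 256 fixed parameters are $t=(x,x')/2$ with $x\in\II$. The ring
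$\ZZ[\zeta]/2$ is the field $\FF_{16}$, and the powers of $\zeta$ represent its five
lines over $\FF_4$. For any $v\in S$, the linear form $z\mapsto B(vz,x)\bmod2$
therefore vanishes at some $\zeta^j$. Thus $v\zeta^j\in S(t)$, so $t$ is singular
and $-C\ne C$. Hence \emph{no member of $X$ is inversion symmetric}. The set
obtained from $t=0$ with the closed window does have symmetry $H_4$, but it is
not in $X$.

This is not an accident of the particular window. Take any convex
$H_4$-invariant polytope with facets $B(v',q)=c_v$, where $v\in\II$ is primitive.
Suppose that multiplication by $\tau$ on $\TT^8$ lifts to a homeomorphism of its
LI-class. The singular hyperplanes $B(v',q)\in\pm c_v+\OO$ must then be permuted,
so $\tau'c_v\equiv\pm c_v\bmod\OO$. As $\tau'\mp1$ are units, $c_v\in\OO$, and the
same argument excludes inversion symmetry.

\section{Inflation structure}

The inflation acts on the torus by $\tau(p,q)=(\tau p,\tau'q)$, and
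$S(\tau t)=S(t)$. Since $\tau'<0$, the limit argument above shows that its unique
continuous lift to $X$ is
\begin{equation}
I(t,C)=(\tau t,-C).
\end{equation}
An even power thus fixes all members over a fixed parameter, while an odd power
fixes regular members only.

It is convenient to include symmetry constraints from the start. Let
$M\subset\II$ be a primitive submodule of rank $r$ that is not orthogonal to any
$v\in S$. Let $X_M$ consist of the pairs $(t,C)$ where $t$ lies in the subtorus
spanned by $M$ and $C$ meets the real span of $M'$. Then $X_\II=X$. We shall see in
Section 4 that the members with a given point symmetry also form such a set.

Put $d=\tau^n-1$, $\varepsilon=(-1)^n$ and
\[
a_n=|\OO/d|=\tau^n+\tau'^n-1-\varepsilon .
\]
The parameters fixed by $I^n$ are $t=(x/d,x'/d')$ with $x\in M/dM$, and
$v\in S(t)$ means $d\mid B(v,x)$. For $J\subset S/\pm$, let $\rk J$ be the rank of
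the map $M\to\OO^J$, $x\mapsto(B(v,x))_{v\in J}$, and let $e_i(J)$ be its nonzero
elementary divisors. The number of fixed members over $t$ is
\[
\sum_{J\subset S(t)/\pm}(-1)^{|J|-\rk J}\,\varepsilon^{\rk J}.
\]
For even $n$, this is Zaslavsky's formula for the number of chambers~\cite{Z}. For
odd $n$, it is 1 if $S(t)$ is empty and 0 otherwise. By the Smith normal form, a
given $J$ occurs for $a_n^{r-\rk J}\prod_i|\OO/(e_i(J),d)|$ values of $x$. The number
of members of $X_M$ fixed by $I^n$ is therefore
\begin{equation}\label{count}
\begin{split}
F_n(M)&=\sum_{k=0}^r\varepsilon^k\,c_k(n)\,a_n^{r-k},\\
c_k(n)&=\sum_{\rk J=k}(-1)^{|J|-k}\prod_{i=1}^k|\OO/(e_i(J),d)| .
\end{split}
\end{equation}
The term $k=0$ is the torus count, which is $a_n^4$ for $M=\II$~\cite{BG}.

The product in (\ref{count}) counts the fixed points of $\tau^n$ on the finite set
$\bigoplus_i\OO/e_i(J)$. Let $\chi_\ell(n)$ be 1 if $\ell\mid n$ and 0 otherwise.
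Splitting into cycles gives $c_k(n)=\sum_\ell\ell\,w_{k,\ell}\,\chi_\ell(n)$, with
finitely many nonzero integers $w_{k,\ell}$. With
$Z_j(x)=\exp\sum_n a_n^jx^n/n$, we obtain the rational function
\begin{equation}\label{product}
\exp\sum_{n\ge1}F_n(M)\frac{x^n}{n}
=\prod_{k,\ell}\ \prod_{\omega^\ell=1}Z_{r-k}\bigl((-1)^k\omega x\bigr)^{w_{k,\ell}} .
\end{equation}
Here $Z_4$ is the torus $\zeta$-function of Ref.~\cite{BG}. Expanding $a_n^j$ gives
$Z_0=1/(1-x)$ and
\begin{gather*}
Z_1=\frac{1-x^2}{1-x-x^2},\qquad
Z_2=\frac{(1-x-x^2)^2(1+x-x^2)^2}{(1-3x+x^2)(1-x)^2(1+x)^4},\\
Z_3=\frac{(1-3x+x^2)^3(1+3x+x^2)^3(1-x^2)^{10}}
{(1-4x-x^2)(1-x-x^2)^6(1+x-x^2)^9}.
\end{gather*}

Let us now take $M=\II$. The set $S$ spans 600 lines and its vectors are
primitive, so $c_1=600$. To find $c_2$, we need the pairs of lines and the planes
they span.

For non-parallel $v,w\in S$, let $Y=\II\cap(Kv+Kw)$. Let $f$ be the determinant of
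$v,w$ in a basis of $Y$, which is defined up to units. A prime power divides $f$
exactly when $v$ and $w$ are proportional modulo that power. If $\Delta$ is the Gram
determinant of $B$ on $Y$, then $f^2\Delta=36-B(v,w)^2$. There are three cases with
$f\ne1$.

\emph{The prime 2.} The set $S$ covers $\mathrm{SL}_2(\FF_4)$ evenly, which gives 60
classes of ten proportional lines. The class of 1 contains $(0,1,1,1)$, so it
consists of the threefold axes of the icosahedron in $1^\perp$. Hence
$B(v,w)=\pm2$ or $\pm2\sqrt5$, and $f^2\Delta=32$ or $16$. If $f=4$, then
$-\Delta=-2$ or $-1$ would be a square modulo 4, but the only squares are
$0,1,\tau^2,\tau^4$. So $f=2$, for $60\binom{10}2=2700$ pairs.

\emph{The prime 3.} We saw that $v,w$ have the same image modulo 3 exactly when
$w\in v\Phi$. Likewise, they have the same kernel exactly when $w\in\Phi v$. The
rotations are transitive on $S$, so all 100 combinations of image and kernel occur,
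with six lines each. The lines proportional to $v$ are those of $vu$, where $u$
runs through the stabilizer $S_3$ of the kernel in $\Phi/\pm=A_5$. Hence
$f^2\Delta=36$ or $27$. An even $f$ equals 2, so $f=3$, for $100\binom62=1500$ pairs.

\emph{Other primes.} If $w\equiv\lambda v\bmod\pi^k$ with $\pi\nmid6$, then
$\lambda^2\equiv1$. So $\pi^{2k}$ divides $z=N(w\mp v)$ for one of the signs. As
$0<z,z'<12$, the absolute norm of $\pi^k$ is 5 or 11. In the second case $zz'=121$,
which forces $|z-z'|<\sqrt5$ and thus $z=11$. This is not divisible by $\pi^2$.
Modulo $\sqrt5$, the set $S$ covers the 120 matrices of determinant 3 evenly. So
$f=\sqrt5$, for another $60\binom{10}2=2700$ pairs.

Next, suppose that a plane contains three of the lines. Two of them are orthogonal
modulo 3, because a hyperbolic plane has only two isotropic lines. Orthogonal
matrices of rank one share their image or their kernel. The plane is thus $vK(u)$
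or $K(u)v$, with $u\in\Phi$ of order 4, 3 or 5. The ring $\OO[u]$ is the ring of
integers of $K(i)$, $K(\sqrt{-3})$ or $\QQ(\zeta)$, and these fields have class
number one. So $Y=y\,\OO[u]$ or $\OO[u]\,y$, and we may take $N(y)=3$ or $1$.

If $N(y)=3$, the roots of unity give 2, 3 or 5 lines, with $f=1$ for all pairs. If
$N(y)=1$, the lines come from the elements of norm 3 in $\OO[u]$. For order 4, these
give the four lines of $\tau\pm\tau'u$ and $\tau'\pm\tau u$, each having
determinants $2,\sqrt5,3$ with the other three. For order 3, they give three lines,
with $f=3$ for all pairs. For order 5 there are none, since 3 is inert in
$\QQ(\zeta)$.

The group $A_5$ has six subgroups of order 5 and ten of order 3. A plane through $v$
of one of these two types is both a left and a right plane exactly when the subgroup
lies in the stabilizer $S_3$. So there are $600\cdot12/5=1440$ planes with five
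lines, and $600\cdot19/3=3800$ with three lines. Of the latter, the 200 planes of
root hexagons have $f=3$. The planes with four lines are the 450 planes spanned by
two orthogonal roots.

A plane with $m$ lines contributes $\sum_{j\ge2}(-1)^j\binom mj=m-1$ to $c_2(1)$.
Hence
\[
c_2(1)=\tbinom{600}2-6\cdot1440-3\cdot450-3800=165910 .
\]
The only sets $J$ of rank 2 with a non-trivial elementary divisor are the pairs
listed above and the 200 hexagon triples. The orders of $\tau$ modulo $2,\sqrt5,3$
are $3,4,8$, and the residue fields have $4,5,9$ elements. Therefore
\begin{equation}
c_2(n)=165910+8100\,\chi_3(n)+10800\,\chi_4(n)+10400\,\chi_8(n).
\end{equation}
With $Y_\ell(x)=\prod_{\omega^\ell=1}Z_2(\omega x)$, the $\zeta$-function of $I$ on
$X$ becomes
\begin{equation}\label{zeta}
Z(x)=Z_4(x)\,Z_3(-x)^{600}\,Z_2(x)^{165910}\,
\bigl(Y_3(x)Y_4(x)\bigr)^{2700}\,Y_8(x)^{1300}\,\widetilde Z(x).
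\end{equation}
The factor $\widetilde Z$ collects the terms $k=3,4$ of (\ref{product}), and all its
zeros and poles have modulus $1/\tau$, $1$ or $\tau$.

The functional equation $Z_4(x)=Z_4(1/x)$ of the torus does not survive. The function
$Z_4$ has zeros of order 4 at $\tau^{-3}$ and $\tau^3$. The function $Z$ keeps the
first of them, but has a pole of order 596 at the second.

\section{Point group structure}

We turn to statement (A). The differences of a member generate $\II$, since they
include all $x$ with $x'$ near 0. The linear part of any symmetry thus preserves
$\Phi$ and lies in $H_4$. A member has no periods, so its symmetry group $G$ is
finite. After a translation, we may assume $G\subset H_4$.

Let $G$ fix $(t,C)$. By averaging, it fixes some $u\in C$. For $g\in G$ and
$y\in\II$, the vector $z=gy-y$ satisfies $B(z,\cdot)=B(y,(g^{-1}-1)\,\cdot)$. Since
$g^{-1}t-t\in L$, we get
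\begin{equation}\label{criterion}
\bigl(B(z,p),B(z',q)\bigr)=(c,c')\ \text{ for some }c\in\OO,\qquad B(z',u)=0 .
\end{equation}
If $N(z)=3$, then $z\in S(t)$ and $u$ lies on a wall, which is impossible. For
$y\in\Phi$, this says that \emph{no element of $G$ turns a root through $120^\circ$}.
We apply this to the elements of prime order.

\emph{Order 2.} An involution is a product of reflections in $k$ orthogonal roots.
The group $H_4$ is transitive on roots and on ordered orthogonal pairs of roots, and
the case $k=3$ is minus a reflection. So the involution is conjugate to the sign
change of the last $k$ coordinates. The roots $\frac12(0,1,\tau',\tau)$ and
$\frac12(1,1,1,1)$ exclude $k=2$ and $k=3$, and $k=4$ was excluded in Section 2. Only
reflections remain.

An element of odd prime order $m$ is $g:x\mapsto ax\bar b$ with $a^m=b^m=1$, and
$y\cdot gy=(\bar yay)\cdot b$. As $y$ runs through $\Phi$, the element $\bar yay$ runs
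through the conjugacy class of $a$. For $a\ne1$, its imaginary parts form a
dodecahedron if $m=3$, and an icosahedron if $m=5$. Let $\theta$ be the angle between
the imaginary parts of $\bar yay$ and $b$.

\emph{Order 3.} If $a=1$ or $b=1$, then $y\cdot gy=-\frac12$ for all $y$. Otherwise,
$y\cdot gy=\frac14+\frac34\cos\theta$, which is $-\frac12$ for $\theta=\pi$. So this
order does not occur.

\emph{Order 5.} If $a,b\ne1$ are not conjugate, then
$y\cdot gy=-\frac14+\frac{\sqrt5}4\cos\theta$. This is $-\frac12$ for
$\cos\theta=-1/\sqrt5$, which is attained. If $b=1$, then $N(a-1)$ is a unit times
$\sqrt5$, so $t=(x/\sqrt5,-x'/\sqrt5)$ with $x\in\II$. Modulo $\sqrt5$, the space
$x^\perp$ contains a non-degenerate plane, and hence a matrix of determinant 3. All
such matrices come from $S$, so $t$ is singular and $u\ne0$. But $g$ fixes no nonzero
vector. The case $a=1$ is the same. There remain the conjugates of the powers of
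$\sigma:x\mapsto\zeta x\bar\zeta$.

The rotation subgroup of $G$ is thus a 5-group. It is not a Sylow subgroup of $H_4$,
of order 25, since those contain elements with $b=1$. If it is trivial, $G$ is trivial
or generated by a reflection. Otherwise, we may assume that it is
$\langle\sigma\rangle$, and $|G|\le10$. For $\cos\theta=1/\sqrt5$, we have
\[
y\cdot\sigma y=\cos^272^\circ+\sin^272^\circ/\sqrt5=\tfrac12 ,
\]
so $\beta=\sigma y-y$ is a root in the plane of rotation. By (\ref{criterion}), the
reflection in $\beta$ fixes $t$ and $u$, and hence the member. So $G$ is the group
$H_2$ generated by $\sigma$ and this reflection.

Conversely, let $G$ be generated by the reflection in $\beta$, or let $G=H_2$. Its
roots span the primitive submodule $\OO\beta$ or $\ZZ[\zeta]\beta$. Let $M$ be the
orthogonal complement in $\II$. By unimodularity, the parameters fixed by $G$ form the
connected subtorus spanned by $M$. The number 3 is neither a square in $K$ nor a
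relative norm from $\QQ(\zeta)$, so no $v\in S$ is orthogonal to $M$. The members
invariant under $G$ are therefore exactly those of $X_M$, and a generic point of the
subtorus is regular with stabilizer $G$. This proves (A), and shows that
(\ref{count}) covers every point symmetry that occurs.

\section{Inflation orbits of the most symmetric members}

There are 72 conjugate subgroups $H_2$, one per root decagon, and it suffices to treat
the one above. Here $M=\ZZ[\zeta]$. We write $h_n=F_n(M)$, and evaluate it completely.

Put $\delta=\zeta-\bar\zeta$. The dual of $M$ is $\delta^{-1}M$, of index 5 over $M$. By
unimodularity, $\II$ consists of the elements $\delta^{-1}(y+z\beta)$ with $y,z\in M$
and $y\equiv\lambda z\bmod\delta$, for a fixed $\lambda\in\FF_5$ with $\lambda^2=-1$.
Such an element has norm 3 when
\begin{equation}\label{split}
N(y)+N(z)=3N(\delta)=6+3\tau .
\end{equation}
Any solution of (\ref{split}) satisfies the congruence after a possible sign change of
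$z$. On $M$, the corresponding linear form is $\det(y,x)=(y\bar x-\bar yx)/\delta$.

There are ten ways to split $6+3\tau$ into two totally positive integers. Four of them
have a part $2$, $2+2\tau$, $3$ or $4+2\tau$. These parts, like $6+3\tau$ itself, contain
an inert prime to the first power and are not norms. The other six are
\[
\{1,5+3\tau\},\ \{1+\tau,5+2\tau\},\ \{2-\tau,4+4\tau\},\ \{2+3\tau,4\},
\]
\[
\{3-\tau,3+4\tau\},\ \{3+\tau,3+2\tau\},
\]
with absolute norms $(1,31)$ twice, $(1,16)$ twice, $(5,5)$ and $(11,11)$. They give
$400+200+200+400=1200$ vectors, as they must.

The units of $M$ are $\pm\zeta^j\tau^k$. Up to units of $\OO$, the vector $y$ is thus
$\zeta^j$ or lies in one of the ten families
\[
A=\{2\zeta^j\},\quad D=\{(1-\zeta)\zeta^j\},\quad
P_k=\{(2+\zeta^k)\zeta^j\},\quad Q_k=\{(2-\zeta^k)\zeta^j\},
\]
where $j\in\ZZ/5$ and $1\le k\le4$. The vector $\zeta^j$ can be dropped, since it gives
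the same wall as $2\zeta^j$ under a stronger condition. We are left with 50 vectors in
distinct directions, all primitive except those of $A$.

If $\kappa$ of the 50 conditions $d\mid\det(y,x)$ hold at $x$, the number of fixed members
over $x$ is $1+\varepsilon\kappa+\max(\kappa-1,0)$. Summing over $x$ gives
\begin{equation}\label{hn}
h_n=a_n^2+(-1)^n\bigl(50+15\chi_3(n)\bigr)a_n+\sum_{\mm\mid d}\varphi(\mm)\,e(\mm).
\end{equation}
In the last sum, the points $x/d$ are sorted by their annihilator $\mm$. They lie in
groups of $\varphi(\mm)=|(\OO/\mm)^\times|$ over the points of the projective line over
$\OO/\mm$. On that line, a primitive vector marks its own class, and $2\zeta^j$ marks all
classes congruent to $\zeta^j$ modulo $\mm/(2,\mm)$. The number $e(\mm)$ is the number of
marks minus the number of marked classes.

Two primitive vectors have the same class when $\mm$ divides their determinant. For two
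families with representatives $y,z$, write $y\bar z=\sum_j\gamma_j\zeta^j$. Up to units,
the five determinants between them are
\begin{equation}\label{dets}
(\gamma_{j+2}-\gamma_{j-2})+(\gamma_{j+1}-\gamma_{j-1})\tau,\qquad j\in\ZZ/5 .
\end{equation}
Table 1 lists their absolute norms, using $|x^2+xy-y^2|$ for $x+y\tau$. The Galois group of
$\QQ(\zeta)$ permutes the families, so one pair per orbit suffices. For the same reason,
two conjugate ideals account for equally many coincidences.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|l|}\hline
pair & orbit size & $y\bar z$ & norms of (\ref{dets})\\ \hline
$AA$ &1& real & $0,1,1,1,1$\\
$DD$ &1& real & $0,5,5,5,5$\\
$P_1P_1$ &4& real & $0,11,11,11,11$\\
$Q_1Q_1$ &4& real & $0,31,31,31,31$\\
$AD$ &1& $1-\zeta$ & $1,1,1,4,1$\\
$AP_1$ &4& $2+\zeta$ & $1,4,5,1,1$\\
$AQ_1$ &4& $2-\zeta$ & $1,4,1,9,5$\\
$DP_1$ &4& $2-\zeta-\zeta^2$ & $1,9,1,11,4$\\
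$DQ_1$ &4& $2-3\zeta+\zeta^2$ & $11,1,11,19,4$\\
$P_1P_4$ &2& $4+4\zeta+\zeta^2$ & $11,9,16,1,5$\\
$P_1P_3$ &4& $4+2\zeta+2\zeta^2+\zeta^3$ & $1,5,19,4,9$\\
$Q_1Q_4$ &2& $4-4\zeta+\zeta^2$ & $19,9,16,55,11$\\
$Q_1Q_3$ &4& $4-2\zeta-2\zeta^2+\zeta^3$ & $11,41,5,44,9$\\
$P_1Q_4$ &4& $4-\zeta^2$ & $1,25,16,19,11$\\
$P_1Q_3$ &4& $4+2\zeta-2\zeta^2-\zeta^3$ & $5,29,19,4,11$\\
$P_1Q_2$ &4& $4+2\zeta-2\zeta^3-\zeta^4$ & $1,11,29,1,20$\\
$P_1Q_1$ &4& $3+2\zeta-2\zeta^4$ & $16,11,31,5,1$\\ \hline
\end{tabular}
\caption{Determinants between the families, with $A$ represented by the primitive vectors
$\zeta^j$. The product $y\bar z$ is given up to complex conjugation and roots of unity.}
\end{table}

For odd $\mm\ne1$, a family either gives five classes or collapses to one, and two families
are either disjoint or merge. Table 1 gives the following, according to the norm of $\mm$.
\begin{itemize}
\item Norm 5: $D$ collapses and all other families merge (6 classes).
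\item Norm 9: $A$ merges with the $Q_k$, and $D$ with the $P_k$ (10 classes).
\item Norm 11: two $P_k$ collapse, and the other two merge with $D$ and all $Q_k$
(12 classes).
\item Norm 19: $D$ merges with two $Q_k$, and each other $Q_k$ with two $P_k$ (20 classes).
\item Norms 25 and 29: four disjoint pairs $PQ$ merge (30 classes).
\item Norm 31: two $Q_k$ collapse and two pairs $PQ$ merge (32 classes).
\item Norms 41 and 55: two pairs $QQ$, respectively one, merge (40 and 45 classes).
\end{itemize}
In each case, $e(\mm)$ is 50 minus the number of classes.

For $\mm=2$, there are $25+45$ marks on five classes. For $\mm=4$, the family $A$ marks each
of the 20 classes once, so $e=45$. For $\mm=2\sqrt5$, the classes marked by $A$ receive the 40
vectors of the $P_k$ and $Q_k$. For $\mm=6$, they receive the 20 vectors of the $Q_k$. For norm
44, two pairs $QQ$ merge. No other ideal produces a coincidence. Table 2 collects the result.

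\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{|l|ccccccccccccccc|}\hline
norm &1&4&5&9&11&16&19&20&25&29&31&36&41&44&55\\ \hline
$\varphi$ &1&3&4&8&10&12&18&12&20&28&30&24&40&30&40\\
$e$ &49&65&44&40&38&45&30&40&20&20&18&20&10&10&5\\
order &1&3&4&8&5,10&6&9,18&12&20&7,14&15,30&24&40,40&15,30&20,20\\ \hline
\end{tabular}
\caption{The ideals with $e(\mm)\neq0$, and the order of $\tau$ modulo $\mm$. Two orders
indicate two conjugate ideals.}
\end{table}

The last sum in (\ref{hn}) is thus $\sum_\ell\ell\,w_\ell\,\chi_\ell(n)$, with
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccccccc}
\ell&1&3&4&5&6&7&8&9&10&12&14&15&18&20&24&30&40\\ \hline
w_\ell&49&65&44&76&90&80&40&60&38&40&40&56&30&40&20&28&20
\end{array}
\]
The $\zeta$-function of the members with this symmetry $H_2$ is
\begin{equation}\label{zeta5}
\begin{split}
\exp\sum_{n\ge1}h_n\frac{x^n}n={}&
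\frac{(1-x-x^2)^2\,(1-x^2)^{50}\,(1-x^6)^5}
{(1-3x+x^2)(1+x-x^2)^{48}(1+4x^3-x^6)^5}\\
&\times\frac1{(1-x)^2(1+x)^4}\ \prod_\ell(1-x^\ell)^{-w_\ell}.
\end{split}
\end{equation}
Table 3 compares the first counts with those on the corresponding 4-torus.

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|rrrrrrrrrrr|}\hline
$n$&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$a_n^2$&1&1&16&25&121&256&841&2025&5776&14641&39601\\
$h_n$&0&100&0&500&0&2080&0&4820&1620&21500&29700\\
$n$-cycles&0&50&0&100&0&330&0&540&180&2140&2700\\ \hline
\end{tabular}
\caption{Fixed parameters, fixed members and cycles of members for one subgroup $H_2$.}
\end{table}

These counts, together with (A), also settle the cycle lengths on all of $X$. Table 3 gives
cycles of lengths $2,4,6$ and $8$ to $11$. For $n\ge12$, we have $a_n\ge320$ and
$a_n\ge\tau^n-2$. Since $h_m\le100a_m^2\le100\tau^{2m}$,
\[
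h_n\ge a_n(a_n-65)>100\,\tau^{n+1}\ge\sum_{m\le n/2}h_m ,
\]
so there is a cycle of length $n$.

It remains to exclude regular parameters fixed by $I^n$ for $n=1,3,5,7$. For $n=1,3$, the
fixed parameters are 2-division points, which are singular by Section 2. For $n=5,7$, the
number $d$ is a prime whose residue field has $s=11$ or $29$ elements. A regular fixed
parameter is then a $2\times2$ matrix $x\ne0$ over $\FF_s$ that is orthogonal to no $v\in S$.
This property is invariant under scalars and under $H_4$.

Suppose that $x$ has rank one. A point stabilizer of $A_5$ on the projective line over
$\FF_s$ has order dividing $\gcd(60,s(s-1)/2)$, which is 5 or 2. So $A_5$ is transitive on
these 12 or 30 points, and the rotations are transitive on matrices of rank one up to
scalars. Every hyperplane $v^\perp$ contains such a matrix, because a ternary form over a
finite field is isotropic. Thus $x$ is not regular.

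Suppose that $x$ is invertible and regular. If a rotation $g\ne\pm1$ maps $x$ to $\lambda x$,
then $\lambda=\pm1$ by taking determinants. So $g$ or $-g$ fixes the member. By (A), the member
has symmetry $H_2$, which contradicts $h_5=h_7=0$. The orbit of $x$ therefore contains 3600
regular points of projective 3-space. For $s=11$, this space has only 1464 points.

For $s=29$, it has 25260 points, and the 600 planes $v^\perp$ are distinct by Section 3. Each
plane has 871 points, and any two share 30. If $\kappa$ is the number of planes through a point,
then $\sum\kappa=522600$ and $\sum\kappa^2=522600+600\cdot599\cdot30=11304600$. By
Cauchy--Schwarz, the planes cover at least $522600^2/11304600>24000$ points. Fewer than 1260
points are left, which is again too few. This proves (C).

\end{document}
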